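\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ddb}{\mathrm{i}\partial\bar\partial}
\newcommand{\Null}{\operatorname{Null}_f}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Cb}{\overline{C}_f}
\newcommand{\Df}{D_f}
\newcommand{\Db}{\overline{D}_f}
\newcommand{\eps}{\varepsilon}
\title{ON HESSIAN TYPE EQUATIONS WITH ZERO MASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study semistable $(1,1)$-classes of zero polynomial mass on a compact K\"ahler manifold, for a right-Noetherian polynomial whose largest root is $0$ and has multiplicity $k\ge2$. The model is the degenerate equation $\sigma_k=0$. We prove a dichotomy. If the class is pseudoeffective, all its admissible currents are positive and have rank less than $k$ almost everywhere. Otherwise the Hessian null locus is a proper analytic subset, the class contains exactly one admissible current, and this current has locally bounded coefficients outside the null locus. A Nakai-Moishezon type criterion for the degenerate equation follows.
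\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Yau's theorem~\cite{Yau}, the complex Monge-Amp\`ere equation can be solved in every K\"ahler class. The corresponding result for the complex $k$-Hessian equation comes from the estimates of Hou-Ma-Wu~\cite{HMW} and Dinew-Ko{\l}odziej~\cite{DK}. Sz\'ekelyhidi~\cite{Sz} reduced a large family of equations to the existence of a $\mathcal C$-subsolution.

For polynomial equations, solvability can be read from intersection numbers. The prototype is the theorem of Demailly-P\u{a}un~\cite{DP}, and the $J$-equation was treated by Chen~\cite{Chen} and Song~\cite{Song}. Lin~\cite{Lin1,Lin2} singled out the right-Noetherian polynomials, and Fang-Ma~\cite{FM} solved the associated equations in all degrees. Numerical criteria in this generality are due to Chen-Nie-Xu~\cite{CNX} in the projective case and to Fu-Li-Zhang-Zhang~\cite{FLZZ1} in the K\"ahler case.

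The boundary of the cone of solvable classes consists of semistable classes, and it has two parts. On the first part the total mass is positive and some integrals over subvarieties vanish. Fu-Li-Zhang-Zhang~\cite{FLZZ2} recently described this part. They showed that the null locus is analytic, which extends a theorem of Collins-Tosatti~\cite{CT}, and that the weak solution is smooth outside it. We refer to their introduction for earlier work on the $J$-equation and the LYZ equation, and to~\cite{FZZ} for the $2$-Hessian equation on threefolds.

On the second part the total mass vanishes. There is then no K\"ahler current to use as a barrier, and the limiting equation is degenerate elliptic. For the Monge-Amp\`ere equation this is the collapsing case, in which the null subvarieties may cover the manifold and the limiting current need not be determined by its class. We show that for Hessian type equations such behavior is confined to pseudoeffective classes.

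\subsection{Main results}

Let $(X,\chi)$ be a connected compact K\"ahler manifold of dimension $n$ and let $\beta=[\chi]$. Fix a class $\alpha\in H^{1,1}(X,\mathbb R)$ with a smooth representative $\theta$. Let $f$ be a monic right-Noetherian polynomial of degree $2\le d\le n$, with polarization $F$ and cone $C_f$ (see Section~\ref{sec:prelim}). The class $\alpha$ is \emph{$f$-semistable} if $\alpha+t\beta$ contains a smooth form in $C_f$ for each $t>0$. A current $T$ with measure coefficients is \emph{$f$-positive} if $T_\ac\in\Cb$ a.e.\ and its singular part is positive.

For $0\le j\le d$, let $\Phi_{n-j}(\eta)$ be the form obtained from the monic multiple of $f^{(j)}(t)$ by replacing $t^i$ with $\eta^i\wedge\chi^{n-j-i}$. Set
\[
 Q=\int_X\Phi_n(\theta),\qquad N_p(V)=\int_V\Phi_p(\theta)\quad(p=\dim V>n-d).
\]
The null locus $\Null(\alpha,\beta)$ is the union of the irreducible analytic subvarieties $V\subsetneq X$ with $N_p(V)=0$.

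If the largest root of $f$ is simple, then $f+\eps$ is right-Noetherian for small $\eps>0$, and the case $Q=0$ reduces to~\cite{FLZZ2}. We therefore assume that this root has multiplicity $k\ge2$. After translating $f$, and translating $\alpha$ by a multiple of $\beta$, we may assume that
\begin{equation}\label{eq:normal}
 \text{the largest root of $f$ is $0$ and has multiplicity $k\ge2$.}
\end{equation}
This covers the $k$-Hessian equation, $f=t^k$. It also covers the quotient equation $\sigma_{k+1}/\sigma_k=c$ with $c<0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:normal}. Suppose that $\alpha$ is $f$-semistable and $Q=0$.
\begin{enumerate}
\item If $\alpha$ is pseudoeffective, then every $f$-positive current $T\in\alpha$ is positive, and $T_\ac$ has rank less than $k$ a.e.
\item If $\alpha$ is not pseudoeffective, then $\alpha$ contains exactly one $f$-positive current. Moreover, $\Null(\alpha,\beta)$ is a proper analytic subset of $X$, and it contains the null locus of every $f$-semistable class sufficiently close to $\alpha$.
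\end{enumerate}
\end{theorem}

The uniqueness in (2) involves no assumption on the singularities of the current. By compactness, any $f$-positive currents in the classes $\alpha+t\beta$ converge to it as $t\searrow0$. In particular, the limit of the solutions does not depend on their densities.

The hypothesis in (2) cannot be dropped. Let $f=t^k$, and let $\alpha$ be the pullback of a K\"ahler class by a surjective holomorphic map onto a manifold of dimension $k-1$. Then $\alpha$ contains infinitely many $f$-positive currents, and the components of the general fiber are null. Part (1) reduces the pseudoeffective case to the study of positive currents of small rank, which we do not pursue.

For $t>0$, write $\theta_t=\theta+t\chi$ and $Q_t=\int_X\Phi_n(\theta_t)$. Let $u_t$ be a smooth solution of
\begin{equation}\label{eq:ut}
 F(\theta_t+\ddb u_t)=\rho_t:=Q_t\Big/\!\int_X\chi^n,\qquad \theta_t+\ddb u_t\in C_f .
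\end{equation}

\begin{theorem}\label{thm:reg}
In case (2) of Theorem~\ref{thm:main}, let $\theta+\ddb u$ be the $f$-positive current and let $Z=\Null(\alpha,\beta)$. There are a quasi-psh function $\psi$, with analytic singularities exactly along $Z$, and constants $a,C>0$ such that
\[
 |\partial u|_\chi^2+|\ddb u|_\chi\le Ce^{-a\psi},\qquad F(\theta+\ddb u)=0\qquad\text{a.e.\ on }X\setminus Z .
\]
For each $0<\tau<1$ we have $u\ge\tau\psi-C_\tau$.

There is a nonempty open set $\Omega\subset X\setminus Z$ on which $u$ is smooth and the equation is elliptic. Almost everywhere outside $\Omega$, the form $\theta+\ddb u$ is semipositive of rank less than $k$. Suitably normalized, $u_t\to u$ in $L^1(X)$, in $C^{1,\gamma}_{\rm loc}(X\setminus Z)$ for all $\gamma<1$, and in $C^\infty_{\rm loc}(\Omega)$.
\end{theorem}

By the criterion of~\cite{FLZZ1}, as recalled in~\cite[Section~3.1]{FLZZ2}, the inequalities
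\begin{equation}\label{eq:numerical}
 \int_V\chi^{p-q}\wedge\Phi_q(\theta)\ge0\qquad(V\subseteq X\text{ irreducible},\ n-d<q\le p=\dim V)
\end{equation}
imply semistability. We thus obtain a numerical criterion for the degenerate equation.

\begin{corollary}
Assume \eqref{eq:normal} and \eqref{eq:numerical}. Suppose that $\alpha$ is not pseudoeffective, that $Q=0$, and that $N_p(V)>0$ for all irreducible $V\subsetneq X$ of dimension $p>n-d$. Then the equation $F(\theta+\ddb u)=0$, $\theta+\ddb u\in\Cb$, has a solution with bounded complex Hessian on $X$, unique up to a constant.
\end{corollary}

Null subvarieties do occur in case (2). Take $f=t^2$ and a constant form with eigenvalues $(2,2,-1)$ on a flat torus of dimension three. Let $\alpha$ be the pullback of its class to the blow-up of a point, and let $\beta$ be the pullback of the flat class minus a small multiple of the exceptional divisor. Then $Q=0$, \eqref{eq:numerical} holds, and the null locus is the exceptional divisor.

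The main step is to construct a barrier without positive mass. We use Lamari's duality~\cite{Lam} and the Cauchy-Schwarz argument of Chiose~\cite{Chi} and Popovici~\cite{Pop}, which also underlies~\cite{FLZZ1}. Applied in $\alpha+t\beta$, this argument allows one to subtract $(1+o(1))t\chi$, so it just fails to give anything in $\alpha$. We show that all admissible currents agree on the set where one of them is elliptic. If $\alpha$ is not pseudoeffective, this set has positive measure and yields a definite gain, so that $(1+c)t\chi$ can be subtracted. The resulting current is a $\mathcal C$-subsolution everywhere, and it is $f$-K\"ahler outside a small ball. We then find a ball on which the limiting equation is uniformly elliptic. Outside that ball, the extension argument and the weighted estimates of~\cite{FLZZ2} become available.

Section~\ref{sec:prelim} describes the boundary of $C_f$. The barrier is constructed in Section~\ref{sec:barrier} and is used in Section~\ref{sec:null} to study the null locus. Section~\ref{sec:unique} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:reg} proves Theorem~\ref{thm:reg}.

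\medskip
\noindent\textbf{Declaration on the use of AI.} This manuscript was written by an AI model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial positivity}

A polynomial $f$ of degree $d$ is right-Noetherian if the largest real roots of $f,f',\dots,f^{(d-1)}$ exist and form a nonincreasing sequence. Its polarization $F$ is the symmetric multiaffine polynomial on $\mathbb R^n$ with $F(t,\dots,t)=f(t)$. The cone $C_f$ is the component of $\{F>0\}$ containing $t\mathbf 1$ for large $t$. We apply these notions to $(1,1)$-forms through their $\chi$-eigenvalues. Write $F_i=\partial F/\partial\lambda_i$ and $F'=\sum_iF_i$. We use the following facts, collected in~\cite[Section~2.1 and Proposition~5.1]{FLZZ2}.
\begin{enumerate}
\item[(P1)] We have $\lambda\in C_f$ if and only if $\partial_IF(\lambda)>0$ for all $|I|\le d$. The set $C_f$ is convex, $F^{1/d}$ is concave on it, and $\Cb+\mathbb R^n_{>0}\subset C_f$.
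\item[(P2)] On $C_f$ we have $F'\ge dF^{1-1/d}$ and $|\eta|_\chi\le\operatorname{tr}_\chi\eta+C$.
\item[(P3)] In a class meeting $C_f$, the equation $F(\eta)=h$, $\eta\in C_f$, has a unique smooth solution for every smooth $h>0$ with the correct integral.
\end{enumerate}

Let $\Df\supset C_f$ be the set where $\partial_IF>0$ for all $1\le|I|\le d$. Thus $\lambda\in\Df$ if and only if deleting any one entry gives a point of $C_{f'}\subset\mathbb R^{n-1}$. This is the cone of $\mathcal C$-subsolutions. It is convex, and $\Db+\mathbb R^n_{>0}\subset\Df$. The equation $F=0$ is elliptic precisely at the points of $\partial C_f\cap\Df$. The next lemma identifies the other boundary points; for $f=t^k$ compare~\cite{HL}.

\begin{lemma}\label{lem:boundary}
Suppose that the largest root of $f$ is $0$ and has multiplicity $k$. If $k=1$, then $\Cb\subset\Df$. If $k\ge2$, then $\partial C_f\setminus\Df$ consists of the vectors $\lambda\ge0$ with fewer than $k$ nonzero entries, and every $\lambda\ge0$ in $\partial C_f$ is of this form.
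\end{lemma}

\begin{proof}
If $k=1$, then $f+\eps$ is right-Noetherian for small $\eps>0$, and $\Cb\subset C_{f+\eps}\subset\Df$.

Let $k\ge2$. We have $F=\sum_{l\ge k}b_l\sigma_l$ with $b_l\ge0$ and $b_k>0$. Hence a vector $\lambda\ge0$ lies in $\partial C_f$ exactly when it has fewer than $k$ nonzero entries. In that case $F_i(\lambda)=0$ if $\lambda_i$ is its largest entry.

Conversely, let $\lambda=(\lambda',\lambda_n)\in\partial C_f\setminus\Df$. We may assume that $\lambda'\in\partial C_{f'}$. Write $F=H(\lambda')+\lambda_nF_n(\lambda')$, so that $H(\lambda')=F_n(\lambda')=0$. We claim that $\lambda'\ge0$ and that it has at most $k-2$ nonzero entries. If $\lambda'\notin D_{f'}$, this follows by induction on $k$.

Suppose that $\lambda'\in D_{f'}$. For $\mu\in C_{f'}$, the set of $s$ with $(\mu,s)\in C_f$ is a half-line with endpoint $-H(\mu)/F_n(\mu)$. By (P2), this endpoint is bounded below when $\mu$ is bounded. Therefore $H\le0$ on $\partial C_{f'}$. Near $\lambda'$ this boundary is the smooth hypersurface $\{F_n=0\}$, and $H$ attains its maximum on it at $\lambda'$. So there is a constant $c$ with $H_j=cF_{nj}$ for all $j<n$, that is, $F_j(\lambda)=(c+\lambda_n)F_{nj}$. By symmetry we also have $F_j-F_n=(\lambda_n-\lambda_j)F_{nj}$. Since $F_{nj}>0$, we get $\lambda'=-c\mathbf1$. The only such point of $\partial C_{f'}$ is $0$, which proves the claim.

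Let $j$ be the number of nonzero entries of $\lambda'$, and let $I$ index $k-1-j$ of its zero entries. Then $\partial_IF(\lambda)\ge0$ is a positive multiple of $\lambda_n$. Hence $\lambda_n\ge0$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
For every right-Noetherian polynomial $f$ the following hold.
\begin{enumerate}
\item If $\eta\in C_f$, then $\eta-\dfrac{F(\eta)}{F'(\eta)}\chi\in\Cb$.
\item If $\eta\in\Cb\cap\Df$, $\eta'\in\Cb$, $0<s\le1$, and $\zeta\ge0$ is nonzero, then $s\eta+(1-s)\eta'+\zeta\in C_f$.
\item Given $\delta,L>0$, the forms $\eta\in\Cb$ with $F(\eta)\le1$, $\eta\ge-L\chi$ and $\eta-\delta\chi\in\Db$ are uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the function $s\mapsto F(\eta-s\chi)$ is convex until $\eta-s\chi$ leaves $C_f$, and it vanishes at the exit time. Compare it with its tangent line at $s=0$.

For (2), the derivative of $F$ at $\eta$ in the direction $\zeta$ is positive. Hence $\eta+\zeta/s\in C_f$, and we conclude by convexity.

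For (3), suppose that the eigenvalue vectors $\lambda^{(j)}$ of such forms satisfy $\lambda^{(j)}_n\to\infty$. We may assume that each entry converges in $[-L,\infty]$. For a fixed large $j_0$ and all large $j$, we then have $\lambda^{(j)}\ge\mu:=\lambda^{(j_0)}-\frac\delta2\mathbf1\in\Df$. The vector $(\mu',\lambda_n^{(j)})$ eventually lies in $C_f$, so $F(\lambda^{(j)})\ge F(\mu',\lambda_n^{(j)})\to\infty$. This is a contradiction.
\end{proof}

\subsection{Admissible potentials}

Let $\mathcal A_f(\theta)$ be the set of upper semicontinuous potentials of $f$-positive currents in $\alpha$. By~\cite[Proposition~4.3 and Corollary~4.4]{FLZZ2}, membership is a local condition, equivalent to $\theta+\ddb u\in\Cb$ in the viscosity sense. The class $\mathcal A_f(\theta)$ is convex and is stable under regularized suprema and under $L^1$ limits, also when $\theta$ varies. Its elements satisfy $\Delta_\chi u\ge-C$, so normalized families are precompact in $L^1$.

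Let $u$ be a function for which $\ddb u$ is a measure. We call $x$ a \emph{regular point} of $u$ if, in local coordinates, there is a quadratic polynomial $P$ with
\begin{equation}\label{eq:taylor}
 P(x)=u(x),\qquad \int_{B_r(x)}|u-P|=o(r^{2n+2}),\qquad (\ddb u)_\ac(x)=\ddb P .
\end{equation}
Since the Laplacian of $u$ is a measure, almost every point is regular~\cite{ABC}. At almost every point, the rescalings $r^{-2}(u-P)(x+rz)$ have Laplacians of bounded mass, so they tend to zero in $W^{1,1}_{\rm loc}$. Consequently, if two such functions, or their gradients, agree on a measurable set, then the absolutely continuous parts of their complex Hessians agree a.e.\ on that set.

We also need regularization under a cone condition. The following statement is~\cite[Proposition~2.8]{FLZZ2} together with the consequence drawn from it in~\cite[Proposition~3.1]{FLZZ2}. The former allows any closed convex spectral set stable under adding semipositive forms, and any background form.

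\begin{lemma}\label{lem:regularization}
Let $\mathcal C$ be $\Cb$ or $\Db$, and let $\gamma$ be a smooth real $(1,1)$-form, not necessarily closed. Consider the quasi-psh functions $v$ such that $(\gamma+\ddb v)_\ac-\delta\chi\in\mathcal C$ a.e.\ for some $\delta>0$. If this family is nonempty, it contains a function $\psi$ with analytic singularities such that every member has positive Lelong numbers on the pole set of $\psi$. Outside that set, $\psi$ is smooth and $|\partial\psi|^2_\chi\le Ce^{-\kappa\psi}$ for some $C,\kappa>0$.
\end{lemma}

\section{The elliptic set and existence of a barrier}\label{sec:barrier}

From now on we assume \eqref{eq:normal}, that $\alpha$ is $f$-semistable, and that $Q=0$. Any $L^1$ limit of the normalized solutions $u_t$ as $t\searrow0$ lies in $\mathcal A_f(\theta)$, so this set is nonempty. We write $\theta_u=\theta+\ddb u$, and $|S|$ for the $\chi^n$-measure of a set $S$.

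\subsection{The elliptic set}

\begin{lemma}\label{lem:zero}
Every $u\in\mathcal A_f(\theta)$ satisfies $F((\theta_u)_\ac)=0$ a.e.
\end{lemma}

\begin{proof}
Let $\eta_t=\theta_t+\ddb u_t$. By concavity of $F^{1/d}$,
\[
 F((\theta_u)_\ac)^{1/d}\chi^n\le\rho_t^{1/d}\chi^n+\rho_t^{1/d-1}\,\Phi_{n-1}(\eta_t)\wedge\bigl((\theta_u)_\ac-\eta_t\bigr).
\]
The form $\Phi_{n-1}(\eta_t)$ is closed and positive, the singular part of $\theta_u$ is positive, and $\theta_u-\eta_t$ lies in the class $-t\beta$. Hence the last term has nonpositive integral. Now let $t\searrow0$.
\end{proof}

Set $E(u)=\{x\in X:(\theta_u)_\ac(x)\in\Df\}$.

\begin{lemma}\label{lem:common}
Let $u,v\in\mathcal A_f(\theta)$. Then $du=dv$ and $(\theta_u)_\ac=(\theta_v)_\ac$ a.e.\ on $E(u)$. In particular, up to a null set, $E=E(u)$ does not depend on $u$.
\end{lemma}

\begin{proof}
The function $w=\log(e^u+e^v)$ is a supremum of functions $su+(1-s)v+c(s)$ with $0<s<1$. Hence $w\in\mathcal A_f(\theta)$. At a point which is regular for $u$, $v$ and $w$, the chain rule gives, with $s=e^{u-w}$,
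\[
 (\theta_w)_\ac=s(\theta_u)_\ac+(1-s)(\theta_v)_\ac+s(1-s)\,\mathrm i\partial(u-v)\wedge\bar\partial(u-v).
\]
If the point lies in $E(u)$ and $du\ne dv$ there, this form belongs to $C_f$ by Lemma~\ref{lem:pointwise}(2). By Lemma~\ref{lem:zero}, such points form a null set. So $du=dv$ a.e.\ on $E(u)$, and the assertion on the Hessians follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A positive current in $\alpha$ is $f$-positive. By Lemmas~\ref{lem:zero} and~\ref{lem:boundary}, its elliptic set is null. Thus $|E|=0$. By the same two lemmas, $(\theta_u)_\ac$ is then semipositive of rank less than $k$ a.e.\ for every $u\in\mathcal A_f(\theta)$. The singular part is positive by definition.
\end{proof}

The proof also shows that $|E|=0$ forces $\alpha$ to be pseudoeffective. \emph{For the rest of the paper we assume that $\alpha$ is not pseudoeffective, so that $|E|>0$.}

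\begin{lemma}\label{lem:good}
Let $U\subset X$ be open with $|U\cap E|>0$. There is $\eps>0$ with the following property. For every $0<t\le\eps$ and every smooth closed $\eta\in C_f$ in the class $\alpha+t\beta$, the set
\[
 S_\eps(\eta)=\{x\in U:\ \eta-\eps\chi\in\Df,\ |\eta|_\chi\le1/\eps\}
\]
satisfies $|S_\eps(\eta)|\ge\eps$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_j\to0$, $t_j\le\eps_j$ and $\eta_j=\theta_{t_j}+\ddb v_j\in C_f$ with $|S_{\eps_j}(\eta_j)|\to0$. We may assume that $v_j\to u\in\mathcal A_f(\theta)$ in $L^1$. By Lemmas~\ref{lem:zero} and~\ref{lem:common}, there is a regular point $x_0\in U$ of $u$ at which $A=(\theta_u)_\ac(x_0)$ lies in $\partial C_f\cap\Df$. Choose coordinates centered at $x_0$, let $P$ be as in \eqref{eq:taylor}, and set
\[
 w(z)=r^{-2}(v_j-P)(rz),\qquad z\in B_1 .
\]
Then $\|w\|_{L^1(B_1)}\to0$ as first $j\to\infty$ and then $r\to0$. Moreover, $\ddb w(z)=\eta_j(rz)-A+O(r+t_j)$.

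Let $L_0$ be the linearization of $F$ at $A$, computed with the metric $\chi(x_0)$. It is an elliptic operator with constant coefficients, and it defines a supporting hyperplane of $C_f$ at $A$. The eigenvalues of $\eta_j(rz)$ with respect to $\chi(rz)$ and $\chi(x_0)$ differ by $O(r|\eta_j|)$. Hence
\[
 L_0w\ge-C(r+t_j)\bigl(1+|\eta_j(rz)|\bigr).
\]
By (P2) and integration by parts, $|\eta_j(rz)|$ is bounded in $L^1(B_{3/4})$. Integrating $L_0w$ against a cutoff function, we obtain
\[
 \|L_0w\|_{L^1(B_{1/2})}\le C\bigl(r+t_j+\|w\|_{L^1(B_1)}\bigr).
\]
The weak type $(1,1)$ estimate of Calder\'on-Zygmund now gives, for every $\sigma>0$,
\[
 \bigl|\{|D^2w|>\sigma\}\cap B_{1/4}\bigr|\le C\sigma^{-1}\bigl(r+t_j+\|w\|_{L^1(B_1)}\bigr).
\]
Fix $\sigma$ small, and then fix $r$ small. For all large $j$, the eigenvalues of $\eta_j$ lie in a fixed compact subset of $\Df$ on at least half of $B_{r/4}$. This contradicts $|S_{\eps_j}(\eta_j)|\to0$.
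\end{proof}

Write $Q'_t=dQ_t/dt$. It equals $\int_XF'(\eta)\chi^n$ for any smooth closed $\eta$ in $\alpha+t\beta$. By Taylor expansion in the direction $\chi$, we have $F'(\eta)\ge d\eps^{d-1}$ on $S_\eps(\eta)$. Therefore
\begin{equation}\label{eq:Qprime}
 Q_0'\ge d\eps^d>0,\qquad Q_t=tQ_0'+O(t^2).
\end{equation}

\subsection{Construction of the barrier}

\begin{proposition}\label{prop:barrier}
Let $U\subset X$ be open with $|U\cap E|>0$. There are a quasi-psh function $v$ and $\delta>0$ such that
\[
 (\theta_v)_\ac-\delta\chi\in\Db\quad\text{a.e.\ on }X,\qquad
 (\theta_v)_\ac-\delta\chi\in\Cb\quad\text{a.e.\ on }X\setminus\overline U .
\]
\end{proposition}

\begin{proof}
Take $\eps$ from Lemma~\ref{lem:good} and put $c=\eps^d/Q_0'$. Let $t>0$ be small and set $\kappa=(1+c)t<\eps$.

To obtain a quasi-psh potential, we approximate $f$ by $f_L(s)=(1+s/L)^{n-d}f(s)$, as in the proof of~\cite[Lemma~3.4]{FLZZ2}. For large $L$ this is a right-Noetherian polynomial of degree $n$. Its cone is contained in $C_f$~\cite[Lemma~3.1]{CNX} and contains any given compact subset of $C_f$~\cite[Lemma~2.2]{FLZZ1}. In particular, $\alpha+t\beta$ meets $C_{f_L}$. Since $f_L$ has degree $n$, (P1) gives a constant $M$ such that $\eta\ge-(M-\eps)\chi$ for all $\eta\in\overline C_{f_L}$.

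Let $F_L$ be the polarization of $f_L$. Let $Q_{t,L}$ and $Q'_{t,L}$ be the integrals of $F_L$ and $F_L'$ in the class $\alpha+t\beta$. As $L\to\infty$, the coefficients of $F_L$ tend to those of $F$. So we may assume that $F_L'(\eta)\ge\eps^{d-1}$ on the sets $S_\eps(\eta)$.

Let $\mathcal K$ be the set of currents $R\ge-M\chi$, not necessarily closed, such that $R_\ac\in\Db$ a.e.\ on $X$ and $R_\ac\in\Cb$ a.e.\ on $X\setminus\overline U$. Let $\mathcal F$ be the affine space of closed currents in the class $\alpha-ct\beta$. It suffices to show that $\mathcal K\cap\mathcal F\ne\emptyset$ for some $t$ and $L$, for then we can take $\delta=ct$.

Suppose that $\mathcal K\cap\mathcal F=\emptyset$. The set $\mathcal K$ is convex, weakly closed, and stable under adding positive currents. The functional $R\mapsto\int R\wedge\chi^{n-1}$ controls the mass on $\mathcal K$ and is constant on $\mathcal F$. Hence $\mathcal K-\mathcal F$ is weakly closed and can be strictly separated from $0$, as in~\cite[Proposition~2.3]{Tos}. This gives a smooth semipositive $(n-1,n-1)$-form $\Psi$ with $\partial\bar\partial\Psi=0$ and
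\begin{equation}\label{eq:separation}
 \int_XR\wedge\Psi>\int_X(\theta_t-\kappa\chi)\wedge\Psi\qquad\text{for all }R\in\mathcal K .
\end{equation}
After adding a small multiple of $\chi^{n-1}$ and rescaling, we may assume that $\mu=\chi\wedge\Psi$ is a smooth positive probability measure.

By (P3), there is a closed form $\eta\in C_{f_L}$ in $\alpha+t\beta$ with $F_L(\eta)\chi^n=Q_{t,L}\,\mu$. Let $S=S_\eps(\eta)$, and define
\[
 s=\eps\quad\text{on }S,\qquad s=F_L(\eta)/F_L'(\eta)\quad\text{on }X\setminus S .
\]
By Lemma~\ref{lem:pointwise}(1) applied to $f_L$, we have $\eta-s\chi\in\mathcal K$. Since $\int\eta\wedge\Psi=\int\theta_t\wedge\Psi$, \eqref{eq:separation} gives $\int_Xs\,d\mu<\kappa$. In particular $\mu(S)\le\kappa/\eps$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:good},
\[
 Q_{t,L}\,\mu(X\setminus S)^2\le\int_{X\setminus S}s\,d\mu\int_{X\setminus S}F_L'(\eta)\chi^n\le\kappa\,(Q'_{t,L}-\eps^d).
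\]
If this happened for all large $L$, we would get $Q_t(1-\kappa/\eps)^2\le\kappa(Q'_t-\eps^d)$. If it also happened for all small $t$, then \eqref{eq:Qprime} would give
\[
 Q_0'\le(1+c)(Q_0'-\eps^d)=(1-c^2)Q_0' ,
\]
which is impossible.
\end{proof}

\section{The Hessian null locus}\label{sec:null}

Apply Proposition~\ref{prop:barrier} with $U=X$, and then Lemma~\ref{lem:regularization}. We obtain a quasi-psh function $\psi_1$ with analytic singularities along a set $Z_1$ such that, for some $\delta_1>0$,
\begin{equation}\label{eq:psi1}
 \theta+\ddb\psi_1-\delta_1\chi\in\Db\quad\text{on }X\setminus Z_1 .
\end{equation}

Let $B\Subset X\setminus Z_1$ be any ball with $|B\cap E|>0$. Apply Proposition~\ref{prop:barrier} to a smaller ball $U\Subset B$ with $|U\cap E|>0$. Choose $\phi\in C_c^\infty(B)$ with $\phi\ge0$ and $\phi$ large on $\overline U$, and set $\theta'=\theta+\phi\chi$. Since $v$ is quasi-psh, $(\theta'+\ddb v)_\ac-\delta\chi\in\Cb$ a.e.\ on all of $X$. Let $\psi$ be the function which Lemma~\ref{lem:regularization} associates with $\theta'$ and $\Cb$, and let $Z$ be its pole set. For some $\delta>0$,
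\begin{equation}\label{eq:psi}
 \theta+\ddb\psi-\delta\chi\in\Cb\quad\text{on }X\setminus(Z\cup\operatorname{supp}\phi).
\end{equation}

\begin{proposition}\label{prop:null}
We have $Z=\Null(\alpha,\beta)\subset Z_1$. The null locus of every $f$-semistable class sufficiently close to $\alpha$ is contained in $Z$.
\end{proposition}

\begin{proof}
Choose $c$ with $\psi-c<\psi_1-2$ on $\overline B$, and let $\psi'$ be a regularized maximum of $\psi_1$ and $\psi-c$. It equals $\psi_1$ on $B$, is smooth outside $Z\cap Z_1$, and tends to $-\infty$ along $Z\cap Z_1$. By \eqref{eq:psi1} and \eqref{eq:psi}, we have $\theta+\ddb\psi'-2\delta'\chi\in\Db$ outside $Z\cap Z_1$ for some $\delta'>0$.

Let $\tilde\theta$ be a closed form in a semistable class with $|\tilde\theta-\theta|_\chi\le\delta'$. Let $V\subsetneq X$ be irreducible of dimension $p>n-d$ and not contained in $Z\cap Z_1$. Fix a ball $B'\Subset X\setminus(Z\cap Z_1)$ meeting $V_{\rm reg}$. For $t>0$, choose a smooth $b_t$ with $\tilde\theta+t\chi+\ddb b_t\in C_f$. The regularized maximum of $b_t$ and $\psi'+c_t$, with $c_t$ large, is smooth on $X$ and equals $\psi'+c_t$ on $B'$. It defines a form $\eta\in\Db$ in the class of $\tilde\theta+t\chi$, with $\eta-\delta'\chi\in\Db$ on $B'$.

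In a frame diagonalizing $\eta$, the coefficients of $\Phi_p(\eta)$ are positive multiples of the $\partial_IF(\eta)$ with $|I|=n-p\ge1$. Hence $\Phi_p(\eta)\ge0$ on $X$, and $\Phi_p(\eta)\ge\delta'^{\,p-n+d}\chi^p$ on $B'$. Letting $t\searrow0$, we find $\int_V\Phi_p(\tilde\theta)>0$. So the null loci of $\alpha$ and of the nearby semistable classes lie in $Z\cap Z_1$.

It remains to prove that $Z\subset\Null(\alpha,\beta)$. We use the extension argument of Collins-Tosatti, in the form given in the proof of~\cite[Theorem~3.7]{FLZZ2}. Let $Y$ be an irreducible component of $Z$ of dimension $p$, and suppose that $p\le n-d$ or $N_p(Y)>0$. The first part of that proof uses only this assumption and the semistability of $\alpha$. It produces the following objects:
\begin{itemize}
\item a modification $\pi:\widetilde X\to X$, biholomorphic over a general point of $Y$;
\item a neighborhood $U_0$ of the strict transform $W$ of $Y$;
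\item a quasi-psh function $\varphi$ near $\overline U_0$ with analytic singularities, smooth near a general point of $W$, and with poles along the exceptional divisor and along the preimages of the other components of $Z$.
\end{itemize}
Where $\pi$ is an isomorphism, $\varphi$ satisfies $(\theta+\ddb\varphi)_\ac-\delta''\chi\in\Cb$ for some $\delta''>0$, and $\theta+\ddb\varphi\ge-C\chi$. Since $\theta'\ge\theta$, the same inequalities hold with $\theta'$ in place of $\theta$.

Near $\partial U_0$ the poles of $\psi\circ\pi$ are among those of $\varphi$. Hence $\varphi\le\lambda\psi\circ\pi+O(1)$ there for some small $\lambda>0$. Let $w=\lambda\psi+(1-\lambda)b$, where $b$ is smooth and $\theta_t+\ddb b\in C_f$. For small $t$, the function $w$ belongs to the family of Lemma~\ref{lem:regularization} for $\theta'$ and $\Cb$. For a large constant $c'$, the regularized maximum of $\varphi-c'$ and $w\circ\pi$ equals $w\circ\pi$ near $\partial U_0$. It therefore extends to $\widetilde X$ and descends to a member of the same family. This member is bounded near a general point of $Y$, which contradicts the choice of $\psi$.
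\end{proof}

\section{Uniqueness of the weak solution}\label{sec:unique}

Proposition~\ref{prop:null} holds for any ball $B$ as above. We now show that $B$ can be chosen so that the limiting equation is uniformly elliptic on it. We always take $t$ so small that $\rho_t\le1$.

\subsection{Two local estimates}

The first estimate is the Alexandrov-Bakelman-Pucci argument of B{\l}ocki~\cite{Bl} and Sz\'ekelyhidi~\cite{Sz}. We work in a fixed finite atlas.

\begin{lemma}\label{lem:ABP}
Given $\delta,L>0$, there are $\sigma,c>0$ with the following property. Let $q$ be a quasi-psh function near $\overline{B_r(z_0)}$, smooth outside its closed pole set, with
\[
 \theta+\ddb q\ge-L\chi,\qquad \theta+\ddb q-\delta\chi\in\Db
\]
outside that set. Suppose that $m=(u_t-q)(z_0)$ is finite and that $u_t-q\ge m-\sigma r^2/4$ on $\overline{B_r(z_0)}$. Then there is a set $\Gamma\subset B_{3r/4}(z_0)$ with $|\Gamma|\ge cr^{2n}$ such that, at each $y\in\Gamma$,
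\begin{enumerate}
\item $(u_t-q)(y)\le m+\sigma r^2$;
\item $h=u_t-q+\sigma|z-z_0|^2$ has a supporting affine function on $B_r(z_0)$ of slope at most $\sigma r/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\xi|\le\sigma r/8$, the function $h-\xi\cdot(z-z_0)$ equals $m$ at $z_0$ and exceeds $m$ for $|z-z_0|\ge3r/4$. Let $\Gamma$ be the set of minimum points of these functions. Then (1) and (2) hold, and $D^2h\ge0$ on $\Gamma$.

If $\sigma$ is small, the form $\eta=\theta_t+\ddb u_t$ therefore satisfies $\eta\ge-(L+\delta)\chi$ and $\eta-\frac\delta2\chi\in\Db$ on $\Gamma$. By Lemma~\ref{lem:pointwise}(3), $\eta$ is bounded on $\Gamma$. So $\Delta h\le C$, and hence $0\le\det D^2h\le C$, on $\Gamma$. Since $\nabla h(\Gamma)$ contains the ball of radius $\sigma r/8$, the area formula gives the lower bound for $|\Gamma|$.
\end{proof}

\begin{lemma}\label{lem:savin}
Let $t_j\searrow0$ and let $u_j=u_{t_j}$. Let $P$ be smooth near $x_0$, with $A=(\theta+\ddb P)(x_0)\in\partial C_f\cap\Df$. Suppose that
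\[
 \limsup_{j\to\infty}\|u_j-P\|_{L^\infty(B_r(x_0))}=o(r^2)\qquad(r\to0).
\]
Then, on a neighborhood of $x_0$ and for large $j$, the $u_j$ are bounded in every $C^l$ norm and the forms $\theta_{t_j}+\ddb u_j$ lie in a compact subset of $\Df$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ut} can be written as $\mathcal H(\theta_t+\ddb u_t,\rho_t,x)=0$, where
\[
 \mathcal H(\eta,\rho,x)=\sup\{s:\ \eta-s\chi\in\Cb,\ F(\eta-s\chi)\ge\rho\}.
\]
This operator is monotone in $\eta$. By the implicit function theorem, it is smooth and uniformly elliptic near $(A,0,x_0)$ for $\rho\ge0$.

The function $w(z)=r^{-2}(u_j-P)(x_0+rz)$ solves a rescaled equation on $B_1$. For small $r$ and large $j$, its coefficients are smoothly close to those of the constant coefficient equation $\mathcal H(A+\ddb w,0,x_0)=0$. The implicit function theorem gives a solution $w_0$ of the rescaled equation which is small in $C^{4,\gamma}(\overline B_1)$. The difference $w-w_0$ is small in $L^\infty$. It solves a degenerate elliptic equation which is satisfied by $0$ and is smooth and uniformly elliptic near $0$.

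Savin's theorem~\cite[Theorem~1.1]{Sav} states that a sufficiently small solution of such an equation lies in any prescribed neighborhood of $0$ in $C^{2,\gamma}(B_{1/2})$. We fix $r$ accordingly and conclude by the Schauder estimates.
\end{proof}

\subsection{A ball of ellipticity}

At an arbitrary regular point in $E$, convergence in $L^1$ does not give the lower bound needed in Lemma~\ref{lem:savin}. We therefore choose a point where a strict $\mathcal C$-subsolution touches from below.

\begin{proposition}\label{prop:ball}
There are $u\in\mathcal A_f(\theta)$ and a ball $B_0\Subset X\setminus Z_1$ such that $u$ is smooth on $B_0$ and $\theta_u\in\Df$ there.
\end{proposition}

\begin{proof}
Choose $t_j\searrow0$ so that the normalized solutions $u_j=u_{t_j}$ converge to some $u\in\mathcal A_f(\theta)$ in $L^1$ and a.e. Let $z_j$ be a minimum point of $u_j-\psi_1$ on $X$. We may assume that $z_j$ converges. By \eqref{eq:psi1}, Lemma~\ref{lem:ABP} applies on a ball of fixed radius about $z_j$. It gives sets $\Gamma_j$ with $|\Gamma_j|\ge c>0$, so $|\limsup_j\Gamma_j|\ge c$.

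Choose a regular point $x_0\in(\limsup_j\Gamma_j)\setminus Z_1$ of $u$ such that $u_j(x_0)\to u(x_0)$ and $A=(\theta_u)_\ac(x_0)\in\partial C_f$. Center the coordinates at $x_0$ and let $P$ be as in \eqref{eq:taylor}. Along a subsequence, $x_0\in\Gamma_j$ for all $j$. Thus, on a fixed neighborhood of $x_0$, the function $u_j$ is touched from below at $x_0$ by
\[
 q_j=\psi_1-\sigma|z-z_j|^2+\ell_j ,
\]
where $\ell_j$ is affine with bounded slope. We may assume that $q_j\to q$ smoothly. For small $\sigma$ we have $(\theta+\ddb q)(x_0)\in\Df$.

Since $q\le u$ a.e.\ and $q(0)=P(0)$, \eqref{eq:taylor} implies $P-q\ge-o(|z|^2)$. It follows that $A\in\Df$. After subtracting a small multiple of $|z|^2$ from $q$, we may assume that $P-q\ge c_0|z|^2$ near $0$ for some $c_0>0$.

Let $\underline u(z)=\liminf_{j\to\infty,\,z'\to z}u_j(z')$. Then $\underline u\ge q$, so
\[
 s:=\limsup_{z\to0}\frac{P-\underline u}{P-q}\le1 .
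\]
We claim that $s\le0$. Suppose that $s>0$, and put $q_s=(1-s)P+sq$. By convexity of $\Df$, the function $q_s$ satisfies the cone conditions of Lemma~\ref{lem:ABP} near $0$, for suitable $\delta$ and $L$. By the definition of $s$, we have $\underline u\ge q_s-o(|z|^2)$, and there are points $y_i\to0$ with $\underline u(y_i)\le q_s(y_i)+o(r_i^2)$, where $r_i=|y_i|$.

Fix a small $\varrho>0$. For each $i$ we can find arbitrarily large $j$, and points $y_i'$ arbitrarily close to $y_i$, such that
\[
 u_j\ge q_s-o(r_i^2)\quad\text{on }\overline{B_{\varrho r_i}(y_i')},\qquad u_j(y_i')\le q_s(y_i')+o(r_i^2).
\]
By Lemma~\ref{lem:ABP}, there is a subset of $B_{\varrho r_i}(y_i')$ of measure at least $c(\varrho r_i)^{2n}$ on which
\[
 u_j\le q_s+(\sigma\varrho^2+o(1))r_i^2\le P-\bigl(sc_0/4-\sigma\varrho^2-o(1)\bigr)r_i^2 .
\]
Take $\varrho$ with $\sigma\varrho^2<sc_0/8$. Letting $j\to\infty$ and then $i\to\infty$, we contradict \eqref{eq:taylor}. This proves the claim.

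Therefore $\liminf_j\inf_{B_r}(u_j-P)\ge-o(r^2)$. Since $\Delta_\chi(u_j-P)\ge-C$, the local maximum principle~\cite[Theorem~9.20]{GT} gives, for $0<\varrho<1$,
\[
 \sup_{B_r}(u_j-P)\le C(\varrho r)^{-2n}\int_{B_{2r}}|u_j-P|+C\varrho^2r^2 .
\]
By \eqref{eq:taylor}, $\limsup_j\sup_{B_r}(u_j-P)\le o(r^2)$. Lemma~\ref{lem:savin} now completes the proof.
\end{proof}

From now on we fix $u$ and $B_0$ as in Proposition~\ref{prop:ball}, with $\sup_Xu=-1$. Choose concentric balls $B\Subset B_*\Subset B_0$ and use $B$ in Section~\ref{sec:null}. Since $Z\subset Z_1$, the function $\psi$ is smooth on $B_0$. We normalize it so that $\psi\le-1$ on $X$ and $\psi\le u-1$ on $B_*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:null}, only uniqueness remains. Let $v,v'\in\mathcal A_f(\theta)$. By Lemma~\ref{lem:common}, $dv=dv'=du$ a.e.\ on $B_0$. After adding constants, $v=v'=u$ on $B_0$.

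For $0<s<1$, let $w=(1-s)v+s\psi$. By \eqref{eq:psi}, $w$ is admissible for $\theta-s\delta\chi$ outside $\operatorname{supp}\phi$, while $w<v'$ on $B$. Hence $\max\{w,v'\}\in\mathcal A_f(\theta)$. Almost everywhere on $\{w>v'\}$, the absolutely continuous part of the corresponding current is $(\theta_w)_\ac$, which lies in $C_f$. By Lemma~\ref{lem:zero}, this set is null. Letting $s\searrow0$ gives $v\le v'$ a.e., and by symmetry $v=v'$.
\end{proof}

\section{Regularity outside the null locus}\label{sec:reg}

Normalize $u_t$ by $\int_Bu_t\chi^n=\int_Bu\chi^n$. By uniqueness, $u_t\to u$ in $L^1(X)$ as $t\searrow0$. By Hartogs' lemma, $u_t\le0$ for small $t$.

\subsection{Uniform estimates}

\begin{lemma}\label{lem:uniform}
We have $u_t\to u$ in $C^\infty_{\rm loc}(B_0)$. For $0<\tau<1$ and all sufficiently small $t$, we have $u_t\ge\tau\psi-C_\tau$, with $C_\tau$ independent of $t$.
\end{lemma}

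\begin{proof}
Let $w$ be upper semicontinuous on $X$ and admissible for $\theta-\delta'\chi$ outside $\operatorname{supp}\phi$, where $\delta'>0$. At a maximum point of $w-u_t$ outside $B$, the viscosity inequality gives $\theta+\ddb u_t-\delta'\chi\in\Cb$. By (P2), this forces $\rho_t\ge(\delta'+t)^d$. Hence, for small $t$,
\begin{equation}\label{eq:comparison}
 \min_X(u_t-w)\text{ is attained in }B .
\end{equation}

First take $w=(1-s)u+s\psi$ with $s$ small. On $B_*$ this function is smooth, satisfies $w\le u$, and has $\theta_w$ in a compact subset of $\Df$. Let $m_t=\min_X(u_t-w)$. Apply Lemma~\ref{lem:ABP} on a small ball of radius $r$ about a minimum point. It gives $u_t-u\le u_t-w\le m_t+\sigma r^2$ on a set of measure at least $cr^{2n}$. Since $u_t\to u$ in $L^1$ and $r$ is arbitrary, $\liminf_{t\to0}m_t\ge0$.

As $s$ is arbitrary and $\psi$ is smooth on $B_0$, we get $u_t\ge u-o(1)$ locally uniformly on $B_0$. Hartogs' lemma gives the opposite inequality. Lemma~\ref{lem:savin} with $P=u$ now proves the first assertion.

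Next take $w=\tau\psi+(1-\tau)b$, where $b$ is smooth and $\theta+\frac12\tau\delta\chi+\ddb b\in C_f$. Then \eqref{eq:comparison} and the bound for $u_t$ on $B$ prove the second assertion.
\end{proof}

Set $T=1-\psi$. After subtracting a constant from $\psi$, we have for small $t$
\begin{equation}\label{eq:gap}
 \psi/2-C_0\le u_t\le0,\qquad u_t-\psi\ge T/2 .
\end{equation}

\subsection{Dependence on the parameter}

By the implicit function theorem, $u_t$ depends smoothly on $t>0$. The natural parameter is $s=t^{1/d}$, and we write $v_s=u_{s^d}$.

\begin{lemma}\label{lem:velocity}
There are $s_1,C_3>0$ such that $|\partial_sv_s|\le C_3T$ for $0<s\le s_1$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the linearization of $F$ at $\eta=\theta_t+\ddb u_t$, write $F'=F'(\eta)$, and set $p=\partial_sv_s$. Differentiating \eqref{eq:ut} gives
\[
 \mathcal Lp=\partial_s\rho_{s^d}-ds^{d-1}F' .
\]
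By \eqref{eq:Qprime} and (P2), $F'\ge d\rho_t^{1-1/d}\ge cs^{d-1}$. Since $|\partial_s\rho_{s^d}|\le Cs^{d-1}$, we obtain $|\mathcal Lp|\le C_4F'$.

By \eqref{eq:psi}, the concavity of $F^{1/d}$, and (P2),
\[
 \mathcal L(\psi-u_t)\ge\delta F'-d\rho_t\ge(\delta-\rho_t^{1/d})F'\ge\tfrac\delta2F'\quad\text{on }X\setminus(Z\cup B)
\]
for small $t$. The functions $\pm p+4C_4\delta^{-1}(\psi-u_t)$ are thus strictly $\mathcal L$-subharmonic there. By \eqref{eq:gap}, they tend to $-\infty$ along $Z$. Their maxima are therefore attained in $B$, so
\begin{equation}\label{eq:pbound}
 \pm p\le\sup_B(\pm p)+CT\quad\text{on }X\setminus Z .
\end{equation}

On $B_*$, the operator $\mathcal L$ is uniformly elliptic and $\mathcal Lp$ is bounded, by Lemma~\ref{lem:uniform}. The function $\sup_{B_*}p-p$ is nonnegative on $B_*$, and its infimum over $B$ is bounded by \eqref{eq:pbound}. Harnack's inequality gives $\operatorname{osc}_Bp\le C$. Since $\int_Bp\,\chi^n=0$, we have $|p|\le C$ on $B$. Substituting this into \eqref{eq:pbound} proves the lemma.
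\end{proof}

\subsection{Weighted estimates}

Let $\lambda$ be the largest eigenvalue of $\theta_t+\ddb u_t-c_*\chi$, where $-dc_*$ is the coefficient of $t^{d-1}$ in $f$. For $a>0$, set
\[
 K_a(u_t)=\sup_{X\setminus Z}e^{a(\psi-u_t)}|\partial u_t|_\chi^2,\qquad
 H_a(u_t)=\sup_{X\setminus Z}e^{a(\psi-u_t)}\bigl(\lambda+\tfrac a2|\partial u_t|_\chi^2\bigr).
\]
The next lemma adapts two estimates of~\cite{FLZZ2}. The second builds on a method of Guo and Song, as explained there.

\begin{lemma}\label{lem:weighted}
There are $a_0\ge2\kappa$ and $C_2>0$ with the following property. For each compact interval $I\subset[a_0,\infty)$, there are $C_I,\eta_I>0$ such that, for $a\in I$ and $0<t\le s_1^d$,
\begin{enumerate}
\item $H_a(u_t)\le C_I(1+K_a(u_t))$;
\item if $v\in C^1(X\setminus Z)$ and $|v-u_t|\le\eta_I$, then
\[
 K_a(u_t)^{1/2}\le C_I+C_2\sup_{X\setminus Z}e^{a(\psi-v)/2}|\partial v|_\chi .
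\]
\end{enumerate}
\end{lemma}

\begin{proof}
These are~\cite[Proposition~7.1 and Lemma~7.2]{FLZZ2} for the constant right-hand side $\rho_t\le1$. Their hypotheses are the first inequalities in \eqref{eq:gap}, the bound $|\partial\psi|_\chi^2\le Ce^{-\kappa\psi}$, and the cone condition for $\psi$ on $X\setminus Z$. Only the last can fail, and only in $B$.

Estimate (1) is proved by a computation at a single point, namely a maximum point $x_0$ of
\[
 \log\bigl(\lambda+\tfrac a2|\partial u_t|_\chi^2\bigr)+a(\psi-u_t)+\frac{j}{1-u_t},
\]
where $0<j\le1$ is a constant. The cone condition for $\psi$ is used only at $x_0$, to bound the linearized operator applied to $\psi-u_t$ from below. If $x_0\notin B$, the proof therefore applies without change, by \eqref{eq:psi}. If $x_0\in B$, the maximum is bounded by Lemma~\ref{lem:uniform}, and then $H_a(u_t)\le C_I$.

The proof of (2) combines (1) with the interior gradient estimate for Poisson's equation. It uses \eqref{eq:gap} and the gradient bound for $\psi$, but not the cone condition for $\psi$.
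\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We compare $v_\eps$ with a solution whose parameter depends on the point, a device from~\cite[Section~7.3]{FLZZ2}. Choose $A$ with $C_2e^{-A/8}\le1/2$ and let $I=[a_0,a_0+A]$. Set $c=\min\{\eta_I/C_3,s_1/2\}$ and, for $0<s\le2c$,
\[
 a(s)=a_0+A\Bigl(1-\frac s{2c}\Bigr),\qquad N(s)=K_{a(s)}(v_s)^{1/2}.
\]
For $0<\eps\le c$, define $s(x)=\eps+c/T(x)$ and $v(x)=v_{s(x)}(x)$ on $X\setminus Z$. By Lemma~\ref{lem:velocity}, $|v-v_\eps|\le C_3c\le\eta_I$. With $s=s(x)$,
\[
 \partial v=\partial v_s+cT^{-2}(\partial_sv_s)\,\partial\psi .
\]
Since $a(\eps)-a(s)=A/(2T)$ and $v_s-\psi\ge T/2$, we have
\[
 e^{a(\eps)(\psi-v)/2}|\partial v_s|_\chi\le e^{-A/8}N(s).
\]
With the same weight, the second term of $\partial v$ is at most $Ce^{-a_0T/4+\kappa T/2}\le C$. Lemma~\ref{lem:weighted}(2) now gives
\[
 N(\eps)\le C+\tfrac12\sup_{\eps\le s\le2c}N(s)\qquad(0<\eps\le c).
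\]
The function $N$ is bounded on compact subintervals of $(0,2c]$. Taking the supremum over $[\eps,2c]$ and absorbing the last term, we see that $N$ is bounded on $(0,2c]$.

By Lemma~\ref{lem:weighted}(1), (P2) and $u_t\le0$, we conclude that for all small $t$
\[
 |\partial u_t|_\chi^2+|\ddb u_t|_\chi\le Ce^{-(a_0+A)\psi}\quad\text{on }X\setminus Z .
\]
Together with \eqref{eq:gap}, this bounds $u_t$ in $W^{2,p}_{\rm loc}(X\setminus Z)$ for all $p<\infty$. Hence $u_t\to u$ in $C^{1,\gamma}_{\rm loc}(X\setminus Z)$, and the estimate passes to $u$. The equation holds by Lemma~\ref{lem:zero}, and the lower bound for $u$ follows from Lemma~\ref{lem:uniform}.

Finally, let $\Omega$ be the set of points of $X\setminus Z$ near which $u_t\to u$ smoothly and $\theta_u\in\Df$. It is open and contains $B_0$. Since $u\in W^{2,p}_{\rm loc}(X\setminus Z)$ for all $p<\infty$, it has a pointwise second-order Taylor expansion almost everywhere. By Lemma~\ref{lem:savin}, almost every point of $E$ lies in $\Omega$. By Lemma~\ref{lem:boundary}, $\theta_u$ is semipositive of rank less than $k$ almost everywhere outside $\Omega$.
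\end{proof}

\end{document}
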